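\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{A short proof of the convex distance inequality and of
self-bounding concentration under the Dobrushin condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

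\begin{abstract}
We give a short proof of Paulin's concentration inequalities for
$(a,b)$-$*$-self-bounding functions of random variables satisfying the
Dobrushin condition, and of his version of Talagrand's convex distance
inequality. Every constant is recovered or improved, and the hypothesis on the
row sums of the interdependence matrix is removed. In the convex distance
inequality, $26.1$ becomes $8$. The proof rests on a tensorisation inequality
for entropy in which only test functions with a small Lipschitz constant are
allowed. It follows from a one-coordinate estimate and Jensen's inequality.
\end{abstract}

\section{Introduction}

The convex distance inequality of \citet{Tal} gives concentration for a
function of independent random variables even when the set of coordinates that
matter changes from one configuration to another. \citet{BLM} derived it by the
entropy method, as a consequence of their bounds for self-bounding functions.

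For dependent random variables, a standard substitute for independence is the
\emph{Dobrushin condition}. Inequalities of bounded differences type hold under
this condition; see \citet{Kul} and \citet{Cha}. \citet{Pau} went further, with
moment generating function bounds for \emph{$(a,b)$-$*$-self-bounding
functions} and, as a consequence, a convex distance inequality. His argument
combines exchangeable pairs with a specially designed coupling of two Glauber
chains, estimates for products of random matrices, and a minimax theorem. We
know of no other proof of these results in the same generality.

The entropy method would be a natural alternative. \citet{Mar} proved that
entropy tensorises approximately under an $\ell^2$ Dobrushin condition, and
\citet{SS} obtained convex distance inequalities for some dependent models from
modified log-Sobolev inequalities. However, Marton's constant depends on the
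smallest one-coordinate conditional probability. The Dobrushin condition alone
gives no tensorisation inequality at all (see the Discussion below).

Our observation is that tensorisation does hold if entropy is tested only
against functions whose Lipschitz constant is at most $1-\|A\|_1$, where $A$ is
the interdependence matrix. This restricted inequality,
Proposition~\ref{prop:ent}, is the only way in which dependence enters the
proof. The restriction is harmless, because the infimum convolutions that lead
to the convex distance can be taken to be Lipschitz from the start. We obtain
Paulin's results in full, with no coupling, no random matrices and no minimax
theorem.

The closest earlier method is that of \citet{CMS} and \citet{CS}. From them we
take the idea of proving an entropy inequality by showing that a nonlinear map
contracts Lipschitz constants. They need a $W_\infty$ curvature assumption, and
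we replace it by the smallness of the Lipschitz constant. The monotonicity
along the iterates of the map is the one behind the algorithm of \citet{Ari}
and \citet{Bla}. Entropy inequalities restricted to functions of small
Lipschitz constant go back to \citet{BL}. Our passage from entropy to infimum
convolutions is the Hamilton--Jacobi argument of \citet{BGL}; see \citet{GRST}
and \citet{Shu} for discrete versions. The last step to the convex distance is
in the manner of \citet{Mau}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} states
the results. The entropy inequality and the lemmas used with it are proved in
Section~\ref{sec:lemmas}. Section~\ref{sec:proofs} deduces the main results.

\section{Preliminaries}\label{sec:prelim}

Let $\Lambda=\Lambda_1\times\dots\times\Lambda_n$ be a product of Polish
spaces, and let $X$ be a random element of $\Lambda$ with law $\mu$. We write
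$x_{-i}$ for $x$ without its $i$th coordinate, and $x^{i,z}$ for $x$ with that
coordinate replaced by $z$. Fix regular versions $\mu_i(\cdot\,|x_{-i})$ of the
law of $X_i$ given $X_{-i}=x_{-i}$. For $\alpha\in\R_+^n$, let $|\alpha|$ be
the Euclidean norm, and put
\[
d_\alpha(x,y):=\sum_{i=1}^n\alpha_i\,\II[x_i\ne y_i].
\]
The next two definitions are those used by \citet{Pau}.

\begin{definition}
Let $a,b\ge0$ and $g:\Lambda\to\R_+$. Suppose that for each $x$ there is a
vector $\alpha(x)\in\R_+^n$ with
\begin{equation}\label{eq:slope}
g(x)-g(y)\le d_{\alpha(x)}(x,y)\qquad\text{for all }y\in\Lambda.
\end{equation}
We call $g$ \emph{$(a,b)$-$*$-self-bounding} if these vectors can be chosen
with $\alpha_i(x)\le1$ and $\sum_i\alpha_i(x)\le ag(x)+b$. We call it
\emph{weakly $(a,b)$-$*$-self-bounding} if they can be chosen with
$|\alpha(x)|^2\le ag(x)+b$.
\end{definition}

In both cases $g$ is bounded, since $g(x)\le g(y)+\sqrt{n(ag(x)+b)}$ for a
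fixed $y$.

\begin{definition}
A nonnegative matrix $A=(a_{ij})$ with zero diagonal is a \emph{Dobrushin
interdependence matrix} for $X$ if
\[
\dtv\bigl(\mu_i(\cdot\,|x_{-i}),\mu_i(\cdot\,|y_{-i})\bigr)
\le\sum_{j\ne i}a_{ij}\,\II[x_j\ne y_j]\qquad\text{for all }i,x,y.
\]
\end{definition}

Throughout the paper, $A$ is such a matrix, and we assume the Dobrushin
condition
\begin{equation}\label{eq:dob}
\kappa:=1-\|A\|_1>0,\qquad\text{where }\|A\|_1=\max_j\sum_i a_{ij}.
\end{equation}

We write $\nu(w)$ for $\int w\,d\nu$. For a bounded function $w$, define
\[
N(w):=\log\mu(e^w),\qquad d\mu^w:=e^{w-N(w)}\,d\mu,\qquad
P_iw(x):=\int w(x^{i,z})\,\mu_i(dz|x_{-i}).
\]
Then
\begin{equation}\label{eq:cond}
\mu(G\,P_iw)=\mu(Gw)\qquad\text{for bounded $G$ not depending on }x_i.
\end{equation}
Let $D_iw(x):=w(x)-\inf_z w(x^{i,z})$, and let $\Lip(w):=\max_i\sup_xD_iw(x)$
be the Lipschitz constant for the Hamming distance. Thus
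$\sup w-\inf w\le n\Lip(w)$. We denote by $\LL_L$ the set of universally
measurable $w$ with $\Lip(w)\le L$.

Finally, let $\phi(s):=e^s-1-s$. Since $\phi(s)/s^2=\int_0^1(1-r)e^{rs}\,dr$ is
increasing,
\begin{equation}\label{eq:phi}
\phi(s)\le\tfrac12s^2\quad(s\le0),\qquad
\phi(s)\le\tfrac34s^2\quad(s\le1),\qquad
\phi(s)\le\tfrac12s^2e^s\quad(s\ge0).
\end{equation}

\begin{remark}
Measurability causes no difficulty. Starting from Borel functions, infima over
a Polish variable and countable suprema produce lower semianalytic functions.
These are universally measurable, and $P_i$ preserves universal measurability
\citep[Chapter~7]{BS}. This covers all the functions integrated below.
\end{remark}

\section{Main results}\label{sec:main}

\subsection{Concentration for $(a,b)$-$*$-self-bounding functions}

\begin{theorem}\label{thm:mgf}
Assume \eqref{eq:dob}. Let $g:\Lambda\to\R_+$ be Borel, let $a,b\ge0$, and put
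\[
v:=a\mu(g)+b,\qquad
\psi(\theta):=\log\E\bigl[e^{\theta(g(X)-\mu(g))}\bigr].
\]
\begin{enumerate}
\item If $g$ is $(a,b)$-$*$-self-bounding, $\theta\ge0$ and $a\theta<\kappa$,
then
\[
\psi(\theta)\le\frac{v\theta^2}{2(\kappa-a\theta)}.
\]
\item If $g$ is weakly $(a,b)$-$*$-self-bounding, $\theta\ge0$ and
$a\theta<3\kappa/5$, then
\[
\psi(\theta)\le\frac{v\theta^2}{\frac65\kappa-2a\theta}.
\]
\item If $g$ is weakly $(a,b)$-$*$-self-bounding and $\Lip(g)\le1$, then for
all $\theta\le0$,
\[
\psi'(\theta)\ge-\frac{5v}{3\kappa}\bigl(e^{-\theta}-1\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorem~3.1 of \citet{Pau}, which also assumes
$\|A\|_\infty\le1$. Part~1 has the same bound. In Part~2, his bound is
$v\theta^2/(\kappa-2a\theta)$, for $2a\theta\le\kappa$. In Part~3, he has the
larger quantity
\[
\frac{2v}{\kappa}\Bigl(1+\frac{a|\theta|}{2(\kappa-2a|\theta|)}\Bigr)
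\]
in place of $5v/(3\kappa)$, for $2a|\theta|\le\kappa$. His bounds are vacuous
at the endpoints where their denominators vanish.
\end{remark}

\begin{corollary}\label{cor:tails}
Let $v>0$ and $t\ge0$. In the three cases of Theorem~\ref{thm:mgf},
respectively,
\begin{align*}
\PP[g(X)\ge\mu(g)+t]&\le\exp\Bigl(-\frac{\kappa t^2}{2(v+at)}\Bigr),\\
\PP[g(X)\ge\mu(g)+t]&\le\exp\Bigl(-\frac{3\kappa t^2}{10(v+at)}\Bigr),\\
\PP[g(X)\le\mu(g)-t]&\le\exp\Bigl(-\frac{t^2}{10v/(3\kappa)+2t/3}\Bigr).
\end{align*}
If $a\ge\kappa/4$, the last probability is also at most
$\exp(-\kappa t^2/(6v))$.
\end{corollary}

These bounds imply all the cases of Corollary~3.2 of \citet{Pau}.

\subsection{The convex distance inequality}

For nonempty $S\subset\Lambda$, let $d_\alpha(x,S):=\inf_{y\in S}d_\alpha(x,y)$.
Talagrand's convex distance is
\[
d_T(x,S):=\sup\{d_\alpha(x,S):\alpha\in\R_+^n,\ |\alpha|=1\}.
\]

\begin{theorem}\label{thm:convex}
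Assume \eqref{eq:dob}. For every Borel set $S$ with $\mu(S)>0$,
\[
\E\bigl[e^{\kappa\,d_T(X,S)^2/8}\bigr]\le\frac1{\mu(S)}.
\]
\end{theorem}

Theorem~3.3 of \citet{Pau} is this inequality with $26.1$ in place of $8$,
under the additional hypothesis $\|A\|_\infty\le1$. For independent variables,
Talagrand's constant is $4$.

\section{Preliminary results}\label{sec:lemmas}

We first prove the restricted entropy inequality. We then bound its right-hand
side, and apply the result to infimum convolutions.

\subsection{An entropy inequality for Lipschitz test functions}

Fix $0<L\le\kappa$, and put $\rho:=\kappa-L/2$. Note that $0<\rho<1$. Define
\[
Uw:=\frac1{n-\rho}\sum_{i=1}^n\log P_ie^w.
\]

\begin{lemma}\label{lem:contr}
There is a $q<1$ such that $\Lip(Uw)\le q\Lip(w)$ for all $w\in\LL_L$.
\end{lemma}

\begin{proof}
Let $\ell=\Lip(w)$, and let $x,y$ differ only in coordinate $j$. Then
$P_je^w(x)=P_je^w(y)$. For $i\ne j$, the function $G(z)=e^{w(y^{i,z})}$
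satisfies $\sup G\le e^\ell\inf G$, so
\begin{align*}
P_ie^w(x)\le e^\ell\int G(z)\,\mu_i(dz|x_{-i})
&\le e^\ell\bigl[P_ie^w(y)+a_{ij}(\sup G-\inf G)\bigr]\\
&\le e^\ell\bigl[1+a_{ij}(e^\ell-1)\bigr]P_ie^w(y).
\end{align*}
Take logarithms, use $\log(1+s)\le s$, and sum over $i$. This gives
\[
(n-\rho)\Lip(Uw)\le(n-1)\ell+(1-\kappa)(e^\ell-1)
=(n-\kappa)\ell+(1-\kappa)\phi(\ell).
\]
By \eqref{eq:phi}, the last term is at most $(1-L)e^L\cdot\ell L/2$. The claim
follows, because $(1-L)e^L<1$ and $n-\rho=n-\kappa+L/2$.
\end{proof}

For a probability measure $\nu$ on $\Lambda$, put
\[
J_L(\nu):=\sup_{u\in\LL_L}\sum_{i=1}^n\nu\bigl(u-\log P_ie^u\bigr).
\]

\begin{proposition}\label{prop:ent}
For $0<L\le\kappa$, every probability measure $\nu$ and every $w\in\LL_L$,
\[
(\kappa-L/2)\bigl(\nu(w)-N(w)\bigr)\le J_L(\nu).
\]
\end{proposition}

For orientation, the supremum of $\nu(w)-N(w)$ over all bounded $w$ is the
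relative entropy of $\nu$ with respect to $\mu$. Likewise, the supremum of
$\nu(u-\log P_ie^u)$ over all bounded $u$ is the conditional relative entropy
of the $i$th coordinate given the others.

\begin{proof}
Let $\lambda=1-\rho/n$, so that $\lambda Uw$ is the average of the functions
$\log P_ie^w$. We first show that
\begin{equation}\label{eq:BL}
\Delta(w):=N(w)-\lambda N(Uw)\ge0\qquad(w\in\LL_L).
\end{equation}
Put $u=Uw$. By \eqref{eq:cond} and Jensen's inequality, for each $i$,
\[
N(w)-N(u)=\log\mu^u\Bigl(\frac{P_ie^w}{P_ie^u}\Bigr)
\ge\mu^u\bigl(\log P_ie^w-\log P_ie^u\bigr).
\]
Averaging over $i$ and using Jensen's inequality once more,
\[
N(w)-N(u)\ge\lambda\,\mu^u(u-Uu)\ge-\lambda\log\mu^u\bigl(e^{Uu-u}\bigr)
=\lambda\bigl(N(u)-N(Uu)\bigr).
\]
This says that $\Delta(w)\ge\Delta(Uw)$. Both $N(w)$ and $\lambda N(Uw)$ lie
between $\inf w$ and $\sup w$, so $|\Delta(w)|\le n\Lip(w)$. By
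Lemma~\ref{lem:contr}, $\Delta(w)\ge\Delta(U^kw)\to0$ as $k\to\infty$. This
proves \eqref{eq:BL}.

Now let $H=\sup_{w\in\LL_L}\{\nu(w)-N(w)\}$, so that $0\le H\le nL$. For
$w\in\LL_L$ we have $Uw\in\LL_L$, and \eqref{eq:BL} gives
\[
\nu(w)-N(w)\le\nu(w-\lambda Uw)+\lambda\bigl(\nu(Uw)-N(Uw)\bigr)
\le\frac{J_L(\nu)}n+\lambda H.
\]
Taking the supremum over $w$ yields $\rho H\le J_L(\nu)$.
\end{proof}

\subsection{One-coordinate estimates}

The first bound below is a form of the usual one-coordinate estimate of the
entropy method \citep{Mas}.

\begin{lemma}\label{lem:one}
Let $h$ be bounded, with $h$ and all $D_ih$ universally measurable. Let
$\theta\in\R$ and $\nu=\mu^{\theta h}$. Then
\begin{align}
J_L(\nu)&\le\sum_{i=1}^n\nu\bigl(\phi(-\theta D_ih)\bigr),\label{eq:J2}\\
J_L(\nu)&\le L\theta\sum_{i=1}^n\nu(D_ih)\qquad\text{if }\theta\ge0.
\label{eq:J1}
\end{align}
\end{lemma}

\begin{proof}
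Fix $i$ and $u\in\LL_L$, and put $\delta=\theta D_ih$. The function
$e^{-\delta}\,d\nu/d\mu$ does not depend on $x_i$. Hence \eqref{eq:cond} gives
$\nu(e^{-\delta}G)=\nu(e^{-\delta}P_iG)$ for bounded $G$.

For \eqref{eq:J2}, take $G=e^u/P_ie^u$, so that $P_iG=1$. Integrating the
inequality $\log G\le\delta+e^{-\delta}G-1$ gives
$\nu(\log G)\le\nu(\phi(-\delta))$.

For \eqref{eq:J1}, take $G=u-P_iu$, so that $P_iG=0$ and
$u-\log P_ie^u\le G\le L$. Since $\delta\ge0$, we have
$\nu(G)=\nu\bigl((1-e^{-\delta})G\bigr)\le L\nu(\delta)$.
\end{proof}

\subsection{Infimum convolutions}

Write $J:=J_{\kappa/2}$. With $L=\kappa/2$, Proposition~\ref{prop:ent} reads
\begin{equation}\label{eq:ent}
\nu(w)-N(w)\le\frac4{3\kappa}J(\nu)\qquad(w\in\LL_{\kappa/2}).
\end{equation}
Let $h:\Lambda\to[0,\infty]$ be Borel and not identically infinite. For
$\beta\in\R_+^n$ and $t\ge0$, define
\[
R_\beta(x):=\inf_{y\in\Lambda}\{h(y)+d_\beta(x,y)\},\qquad
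F_t(x):=\max_{\beta\in[0,\kappa/2]^n}
\Bigl\{R_\beta(x)-\frac t\kappa|\beta|^2\Bigr\}.
\]
The function $\beta\mapsto R_\beta(x)$ is concave and $1$-Lipschitz for the
$\ell^1$ norm, and $D_iR_\beta\le\beta_i$. In particular, the maximum is
attained, $F_t\in\LL_{\kappa/2}$, and $0\le F_t\le h$.

\begin{lemma}\label{lem:HJ}
For $t\ge1$ and every $\alpha\in\R_+^n$,
\begin{equation}\label{eq:lower}
F_t\ge R_\alpha-\frac t\kappa|\alpha|^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:HJ}
N(F_1)\le\mu(F_0)\qquad\text{and}\qquad N(F_2)\le\mu(F_1)\le-N(-F_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta_i=\min(\alpha_i,\kappa/2)$. For each $i$, either $\alpha_i=\beta_i$
or $\alpha_i+\beta_i\ge\kappa$. Therefore
\[
R_\alpha-R_\beta\le\sum_i(\alpha_i-\beta_i)
\le\frac t\kappa\bigl(|\alpha|^2-|\beta|^2\bigr),
\]
which proves \eqref{eq:lower}.

For $t>0$, the maximiser $\beta(t,x)$ in the definition of $F_t(x)$ is unique
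by strict concavity. By compactness it is continuous in $t$. For $t,t'>0$, the
quotient $(F_{t'}(x)-F_t(x))/(t'-t)$ lies between $-|\beta(t,x)|^2/\kappa$ and
$-|\beta(t',x)|^2/\kappa$, so $\partial_tF_t(x)=-|\beta(t,x)|^2/\kappa$. Using
$\beta(t,x)$ as a competitor at the points $x^{i,z}$ shows that
$D_iF_t(x)\le\beta_i(t,x)$. Hence
\begin{equation}\label{eq:sub}
\frac1\kappa\sum_i(D_iF_t)^2\le-\partial_tF_t.
\end{equation}

Fix $r\in\{0,1\}$. For $s\in[-r,1]$, put $K(s)=N(sF_{r+s})/s$, with
$K(0)=\mu(F_r)$. Since $F_t(x)$ is Lipschitz in $t$ uniformly in $x$, the
function $K$ is continuous, and we may differentiate under the integral at any
interior point $s\ne0$. Writing $t=r+s$, $w=sF_t\in\LL_{\kappa/2}$ and
$\nu=\mu^w$, we get
\[
s^2K'(s)=\nu(w)-N(w)+s^2\nu(\partial_tF_t).
\]
By \eqref{eq:ent}, \eqref{eq:J2}, \eqref{eq:phi} and \eqref{eq:sub},
\[
\nu(w)-N(w)\le\frac4{3\kappa}\sum_i\nu\bigl(\phi(-sD_iF_t)\bigr)
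\le\frac{s^2}\kappa\sum_i\nu\bigl((D_iF_t)^2\bigr)
\le-s^2\nu(\partial_tF_t).
\]
So $K$ is nonincreasing. The inequalities in \eqref{eq:HJ} are $K(1)\le K(0)$
for $r=0$, and $K(1)\le K(0)\le K(-1)$ for $r=1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Self-bounding functions}

In this subsection $\nu=\mu^{\theta g}$. Then
\[
\psi'(\theta)=\nu(g)-\mu(g),\qquad\nu(ag+b)=a\psi'(\theta)+v.
\]
Also, \eqref{eq:slope} gives $0\le D_ig\le\alpha_i$.

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:mgf}]
Here $Lg\in\LL_L$ and $\sum_iD_ig\le ag+b$. Proposition~\ref{prop:ent} and
\eqref{eq:J1} give
\[
(\kappa-L/2)\bigl(L\nu(g)-N(Lg)\bigr)\le L\theta\,\nu(ag+b).
\]
Divide by $L$ and let $L\to0$. Since $N(Lg)/L\to\mu(g)$, we obtain
\begin{equation}\label{eq:ode}
\kappa\,\psi'(\theta)\le\theta\bigl(a\psi'(\theta)+v\bigr).
\end{equation}
Thus $\psi'(s)\le vs/(\kappa-a\theta)$ for $0\le s\le\theta$, and integration
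gives the bound.
\end{proof}

\begin{proof}[Proof of Parts 2 and 3 of Theorem~\ref{thm:mgf}]
Let $\tau>0$, and apply Lemma~\ref{lem:HJ} with $h=\tau g$. By
\eqref{eq:slope}, $R_{\tau\alpha(x)}(x)\ge\tau g(x)$. So \eqref{eq:lower} gives
\[
F_1\ge\tau g-\frac{\tau^2}\kappa(ag+b),\qquad\text{while }F_0\le\tau g.
\]
By \eqref{eq:HJ},
\[
\nu(F_1)-\mu(F_0)\le\nu(F_1)-N(F_1),\qquad
\mu(F_1)-\nu(F_0)\le\nu(-F_0)-N(-F_0).
\]
Both right-hand sides are at most $4J(\nu)/(3\kappa)$ by \eqref{eq:ent}.
Therefore
\begin{align}
\tau\psi'(\theta)&\le\frac{\tau^2}\kappa\,\nu(ag+b)+\frac4{3\kappa}J(\nu),
\label{eq:up}\\
-\tau\psi'(\theta)&\le\frac{\tau^2}\kappa\,v+\frac4{3\kappa}J(\nu).
\label{eq:down}
\end{align}

For Part~2, let $\theta>0$ and take $\tau=\theta$. By \eqref{eq:J2} and
\eqref{eq:phi}, $J(\nu)\le\frac12\theta^2\nu(ag+b)$. Then \eqref{eq:up} becomes
\eqref{eq:ode} with $3\kappa/5$ in place of $\kappa$, and we integrate as
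before.

For Part~3, let $\theta<0$ and take $\tau=e^{-\theta}-1$. Since
$0\le D_ig\le1$ and $\phi(s)/s^2$ is increasing,
\[
\phi(-\theta D_ig)\le\phi(-\theta)(D_ig)^2,\qquad\text{and}\qquad
\phi(-\theta)=\tau-\log(1+\tau)\le\tau^2/2.
\]
By convexity $\psi'(\theta)\le\psi'(0)=0$, so $\nu(ag+b)\le v$. Hence
\eqref{eq:J2} gives $J(\nu)\le\tau^2v/2$, and \eqref{eq:down} becomes
$-\psi'(\theta)\le5v\tau/(3\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tails}]
The first two bounds follow from Markov's inequality, with
$\theta=\kappa t/(v+at)$ and $\theta=3\kappa t/(5(v+at))$ respectively. For the
third, put $C=5v/(3\kappa)$. Integrating Part~3 gives
$\psi(-s)\le C\phi(s)\le Cs^2/(2(1-s/3))$ for $0\le s<3$, and we take
$s=t/(C+t/3)$. Finally, the lower tail is empty unless $t\le\mu(g)$. If
$a\ge\kappa/4$, then $\mu(g)\le4v/\kappa$, and so $2C+2t/3\le6v/\kappa$ for
such $t$.
\end{proof}

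\subsection{The convex distance inequality}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Apply Lemma~\ref{lem:HJ} with $h=0$ on $S$ and $h=\infty$ elsewhere. Then
$R_\alpha(x)=d_\alpha(x,S)$, and $F_0=0$ on $S$. Optimising \eqref{eq:lower}
over the direction and then the length of $\alpha$, we get
\[
F_2(x)\ge\sup_{r\ge0}\Bigl\{r\,d_T(x,S)-\frac{2r^2}\kappa\Bigr\}
=\frac\kappa8\,d_T(x,S)^2.
\]
By \eqref{eq:HJ}, $\mu(e^{F_2})\le1/\mu(e^{-F_0})\le1/\mu(S)$.
\end{proof}

\subsubsection*{Discussion}

Some restriction on the test functions in Proposition~\ref{prop:ent} is
necessary. Let $X_1$ be uniform on $[0,1]$. Let $X_2$ equal $X_1$ with
probability $1/2$, and be an independent uniform variable otherwise. Then
\eqref{eq:dob} holds with $\kappa=1/2$. If $\nu$ is $\mu$ conditioned on
$\{X_1=X_2\le\varepsilon\}$, then its relative entropy is
$\log(2/\varepsilon)$, whereas each of its two conditional relative entropies
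is $\log2$.

The present argument also avoids a step of the original one that we have not
been able to justify. In the proof of Part~2 in Section~6.2 of \citet{Pau}, and
in its notation, the vector $e_I\alpha_I(X)$ is replaced by its average
$\alpha(X)/n$ over the random index $I$. This is done inside an expectation
that involves both the state $X(k)$ and the auxiliary variables
$\xi(1),\dots,\xi(k)$. Given $X$, the state and the auxiliary sequence are each
independent of $I$. Their joint law, however, can depend on $I$, because the
coupling draws $X(j)$ according to whether $\xi(j)$ points to a current
disagreement. The step is harmless for Part~1, but Parts~2 and~3 and the convex
distance inequality rely on it. Theorems~\ref{thm:mgf} and~\ref{thm:convex}
show that all of these statements are correct.

\end{document}
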